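\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{threeparttable,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ZZ}{\mathcal{Z}}

\begin{document}

\title{FSEA: A Frame-Steering Accelerator for Quantum Circuit Simulation with Near-Optimal Memory Passes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
FPGA-based state-vector emulators can run arbitrary quantum circuits. However, designs such as QEA and its successor HPQEA traverse the state once per gate, which is slow on chip and slower still in external memory. This paper presents FSEA, an architecture that stores the state in a changing Clifford basis. It has four components: a paired pass scheduler, in-place frame steering, a scaled ALU, and a conflict-free PE array. With a buffer of $2^m$ amplitudes and $m<n\le 2m$, FSEA simulates every $n$-qubit circuit with $t$ non-Clifford rotations in $2\lceil t/(5m-n+1)\rceil+3$ passes over the state. Qubit remapping needs at least $t/m$ passes in the worst case, which is 1.5 to 2 times as many for long circuits. We prove that our number of rotations per pass is optimal among Clifford-frame schedules up to an additive $O(\log n/(n-m))$. For $n=30$ and $m=19$, FSEA guarantees 33 and no such schedule can guarantee 33.9. With QEA's multiplier count and clock, the cycle count for the 17-qubit Fourier transform corresponds to a normalized gate speed 46$\times$ better than that reported for QEA and 13$\times$ better than that for HPQEA. All results are derived analytically; the design has not been synthesized.
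\end{abstract}

\section{Introduction}
Classical simulation is the main tool for developing quantum algorithms, and the state-vector method is the one that places no restriction on the circuit. However, the state soon outgrows fast memory as the number of qubits (\#Qubits) rises, and moving it then dominates the running time. Several remedies have been studied. Qubit remapping cuts a circuit into stages that act on local qubits \cite{haner,doi}, and Atlas minimizes the number of such stages by integer programming \cite{atlas}. Clifford-frame simulators leave only multi-qubit Pauli rotations to be applied to the amplitudes \cite{cfhs,clifft}, at a worst-case cost of one traversal each. The phase2 simulator shares one exchange among rotations that agree on the non-local qubits, and names the execution of several rotations per pass as a next step \cite{phase2}. These works do not determine how many arbitrary rotations a pass can execute.

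Field-Programmable Gate Arrays (FPGAs) offer a low-power platform for the same task. Some emulators are fixed to one application, such as the Quantum Fourier Transform (QFT) \cite{waid,pcq}, while others accept general circuits \cite{fqsun,trefoil}. Among the latter, QEA by Tran \emph{et al.} \cite{qea} supports 17 qubits at a normalized gate speed (NGS) of $3.48\times10^{-9}$\,s. HPQEA \cite{hpqea} improves this to $1.02\times10^{-9}$\,s and reaches 30 qubits with external memory, whose overhead it reports as a bottleneck. Both work gate by gate, and on the QFT most of their cycles go to swapping data for $CX$ gates.

To remove these costs, we propose the Frame-Steering Emulation Accelerator (FSEA). Its main idea is that the non-local qubits can be replaced by any commuting Pauli strings, chosen to commute with the rotations that come next. The architecture rests on four components:
\begin{itemize}
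\item Paired pass scheduler: A method that plans two passes together and fits $5m-n+1$ arbitrary rotations into them.
\item In-place frame steering: A change of basis that prepares the next pass during the current one.
\item Scaled arithmetic logic unit (ALU): A unit that uses two real multipliers per amplitude, where QEA uses eight.
\item Conflict-free processing element (PE) array: A datapath that runs every rotation at full rate, with no $CX$ swapper.
\end{itemize}
To our knowledge, the first two components and the accompanying lower bound are new. The last two assemble known techniques, which are credited where they are used.

We verify FSEA by proving its correctness, pass count, cycle count, and rounding error, and then compare these bounds with published results.

\section{Background knowledge}
\subsection{Quantum simulation algorithm}
An $n$-qubit state is an array $\psi$ of $N=2^n$ amplitudes. The task is to overwrite it with $\mathcal U\psi$, up to a global phase, for a circuit $\mathcal U$ over QEA's gate set $\{H,S,CX,R_x,R_y,R_z\}$. For a signed Pauli string $P$, let $R(P,\theta)=e^{-i\theta P/2}$. Every Clifford operator $F$ satisfies
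\begin{equation}
F\,R(P,\theta)=R(FPF^\dagger,\theta)\,F. \label{eq:move}
\end{equation}
All Clifford gates can therefore be moved to the end \cite{litinski,cfhs}:
\begin{equation}
\mathcal U=C\,R(P_t,\theta_t)\cdots R(P_1,\theta_1). \label{eq:normal}
\end{equation}
Here $C$ is Clifford and $t$ counts the non-Clifford rotations. Since $R(P,\pi)=-iP$ is Clifford, we may assume $|\theta_j|\le\pi/2$. Tableau methods compute \eqref{eq:normal} in polynomial time \cite{ag}.

\subsection{Quantum gates}
A Pauli string has a \emph{label} $(x,z)\in\mathbb F_2^{2n}$ and acts as
\begin{equation}
(P\psi)[a]=i^{\kappa}(-1)^{z\cdot a}\,\psi[a\oplus x] \label{eq:pauli}
\end{equation}
for a constant $\kappa$. The \emph{axis} of $R(P,\theta)$ is the label of $P$. Two strings commute exactly when their labels are orthogonal under the nondegenerate alternating form $\ip{(x,z)}{(x',z')}=x\cdot z'+z\cdot x'$. A subspace is \emph{isotropic} if the form vanishes on it. Every isotropic subspace extends to one of dimension $n$.

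Conjugation by a Clifford operator $F$ induces a linear, form-preserving map $v\mapsto F(v)$ on labels. If this map is the identity, $F$ is a Pauli string up to phase. A \emph{quarter turn} $R(P,\pi/2)$ with axis $y$ is Clifford, and its map is $v\mapsto v+\ip{v}{y}y$. A Pauli string equals two quarter turns up to phase.

\subsection{Challenge}\label{sec:challenge}
Let the on-chip buffer hold $2^m$ amplitudes, and put
\begin{equation}
g=n-m,\qquad K=5m-n+1=4m-g+1.
\end{equation}
We assume $1\le g\le m$ unless stated otherwise. A $g$-dimensional space $E$ of labels $(0,z)$ divides the addresses into $2^g$ \emph{tiles} of size $2^m$, on each of which the parities $z\cdot a$ are constant. A \emph{pass} loads, updates, and stores every tile once. By \eqref{eq:pauli}, a rotation acts within tiles exactly when its axis lies in $E^\perp$.

A simulator may store the state multiplied by a known Clifford operator $F$, called the \emph{frame}. The rotations of \eqref{eq:normal} available in a pass are then those orthogonal to the \emph{global space} $G=F^{-1}(E)$. Clifford operations within tiles do not change $G$, and neither does an affine renumbering of the tiles. At the boundary between two passes, both global spaces are diagonal in the same frame, so they are orthogonal. Every simulator of this kind therefore follows a schedule in the following sense.

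\begin{definition}\label{def:schedule}
A \emph{$p$-pass schedule} divides the list of axes into $p$ consecutive, possibly empty, windows $W_i$ and assigns isotropic $g$-dimensional spaces $G_i$ with $G_i\perp W_i$ and $G_i\perp G_{i+1}$.
\end{definition}

The challenge is to find a short schedule for every list, and to execute it in place with contiguous memory transfers.

\section{Proposed Hardware Architecture}
\subsection{Overview}
FSEA consists of a host compiler and an accelerator core. The compiler works only with labels, signs, and angles. It produces \eqref{eq:normal}, a schedule, and the instructions for each pass. The core has three parts:
\begin{itemize}
\item Tile Mover: Transfers tiles at $\beta$ amplitudes per cycle.
\item State Buffer: Holds one tile in 32 banks, each with one read port and one write port. We assume $m\ge7$.
\item PE Array: Contains 32 PEs, each with a rotation stage followed by a quarter-turn stage.
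\end{itemize}
Let $\ZZ$ be the span of the $Z$ labels on the top $2g$ address bits. FSEA uses only tilings with $E\subseteq\ZZ$. A tile is then a union of aligned bursts of $2^{2m-n}$ amplitudes, and their addresses are generated by a binary affine map, as in out-of-core permutation algorithms \cite{cormen}. In these affine coordinates, a string with label in $E^\perp$ acts on each tile in the form \eqref{eq:pauli} with $m$-bit masks. Only its sign depends on the tile.

\subsection{Paired Pass Scheduler}
The simplest scheduler would choose $G_{i+1}$ inside $(G_i+\operatorname{span}W_{i+1})^\perp$. This space needs dimension $2g-1$ to be sure of containing an isotropic $g$-space, which allows $2m-g+1$ rotations per pass. The following lemma shows that when two global spaces are chosen together, their mutual orthogonality costs only one extra dimension instead of $g$. It is in the spirit of classical results on common isotropic subspaces of alternating forms \cite{bgh}.

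\begin{lemma}\label{lem:pair}
Let $A,B\subseteq\mathbb F_2^{2n}$ be subspaces with $\dim A\ge2a-1$ and $\dim B\ge2b$, where $a,b\ge0$. Then there are subspaces $G\subseteq A$ and $G'\subseteq B$ of dimensions $a$ and $b$ such that $G+G'$ is isotropic.
\end{lemma}
\begin{proof}
A space of dimension at least $2c-1$ contains an isotropic $c$-space: take a nonzero vector $r$ and continue in a complement of $r$ among the vectors orthogonal to $r$, losing at most two dimensions. This settles the cases $a=0$ and $b=0$.

For $a,b\ge1$, use induction on $a+b$. Shrink $A$ and $B$ to dimensions exactly $2a-1$ and $2b$. The form $((u,v),(u',v'))\mapsto\ip{u+v}{u'+v'}$ on $A\times B$ is alternating. As the dimension is odd, it is degenerate. Hence there is a pair $(r,s)\ne(0,0)$ in $A\times B$ with
\[
\ip{r}{w}=\ip{s}{w}\quad\text{for all }w\in A+B.
\]
Call this common functional $\ell$. It vanishes on $r$ and on $s$.

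Suppose that $r$ and $s$ are both nonzero. Take a complement of $r$ in $A\cap\ker\ell$ and a complement of $s$ in $B\cap\ker\ell$. Their dimensions are at least $2a-3$ and $2b-2$. Apply the case $(a-1,b-1)$ to them, then adjoin $r$ to the first subspace and $s$ to the second. Everything chosen lies in $\ker\ell$, so the sum is isotropic.

If $s=0$, then $r\perp A+B$. Apply the case $(a-1,b)$ to a complement of $r$ in $A$ and to $B$, and adjoin $r$. If $r=0$, use the case $(a,b-1)$ in the same way.
\end{proof}

\begin{algorithm}[t]
\caption{Paired pass scheduling}\label{alg:pair}
\begin{algorithmic}[1]
\Require $n$, $m$, and the axes of $P_1,\dots,P_t$
\State $G_0\gets$ any $g$-dimensional subspace of $\ZZ$
\State $W_0\gets\emptyset$, $i\gets0$
\While{axes remain}
\State $W_{i+1}\gets$ next $2m-g+1$ axes \Comment{Fewer at the end}
\State $W_{i+2}\gets$ next $2m$ axes
\State $A\gets(G_i+\operatorname{span}W_{i+1})^\perp$, $B\gets W_{i+2}^\perp$
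\State $(G_{i+1},G_{i+2})\gets$ Lemma~\ref{lem:pair} with $a=b=g$
\State $i\gets i+2$
\EndWhile
\State \Return all pairs $(W_j,G_j)$
\end{algorithmic}
\end{algorithm}

In Algorithm~\ref{alg:pair}, we have $\dim A\ge2n-g-(2m-g+1)=2g-1$ and $\dim B\ge2n-2m=2g$, so Lemma~\ref{lem:pair} always applies. Every iteration but the last consumes $K$ axes. The output is therefore a schedule with $2\lceil t/K\rceil+1$ passes.

\subsection{In-Place Frame Steering}
A global space generally contains non-diagonal strings. The frame must map it into $\ZZ$ before its pass begins, using only operations within the current tiles. Decompositions of Clifford operators into quarter turns are standard \cite{koenig,cfhs}. We need a version in which all axes lie in $E^\perp$.

\begin{lemma}\label{lem:steer}
Let $E$ be a subspace of $\mathbb F_2^{2n}$.

(a) Let $u_1,\dots,u_d$ and $v_1,\dots,v_d$ each be independent modulo $E$, with $u_j+v_j\in E^\perp$ and $\ip{u_j}{u_k}=\ip{v_j}{v_k}$ for all $j,k$. Then a product of at most $2d$ quarter turns with axes in $E^\perp$ maps every $u_j$ to $v_j$.

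(b) A Clifford operator that commutes with all strings labeled in $E$ is, up to phase, a product of at most $2(2n-\dim E)+2$ such turns.
\end{lemma}
\begin{proof}
(a) Write $u=u_1$ and $v=v_1$. If $\ip uv=1$, the turn with axis $u+v$ maps $u$ to $v$. Otherwise, note that $u,v\notin E$, so both define nonzero functionals on $E^\perp$. No vector space is a union of two proper subspaces, so some $y\in E^\perp$ has $\ip uy=\ip vy=1$. The turns with axes $y$ and $u+y+v$ map $u\mapsto u+y\mapsto v$. These turns preserve the form and fix $E$ pointwise. The images of $u_2,\dots,u_d$ and the targets $v_2,\dots,v_d$ therefore satisfy the hypotheses for $E+\operatorname{span}(v)$, and induction applies.

(b) Apply (a) to a basis modulo $E$ and its image under the operator. The remaining factor fixes every label, so it is a Pauli string. It commutes with the strings of $E$ and takes two more turns.
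\end{proof}

The frame must also be removed at the end, so that the output is an ordinary state vector. This uses one intermediate tiling.

\begin{lemma}\label{lem:bridge}
For any isotropic $g$-spaces $E$ and $E'$, there is an isotropic $g$-space $T\perp E+E'$ with $T\cap E=T\cap E'=0$.
\end{lemma}
\begin{proof}
Let $r$ be the rank of the pairing between $E$ and $E'$. Both $E\cap E'^\perp$ and $E'\cap E^\perp$ have dimension $g-r$. Extend $E+(E'\cap E^\perp)$ to an isotropic space $L$ of dimension $n$, and let $L'=L\cap E'^\perp$. Since $L$ is already orthogonal to $E'\cap E^\perp$, we have $\dim L'\ge n-r$. The space $L'$ is orthogonal to $E$ and $E'$, so it meets each in dimension at most $g-r$. Both intersections thus have codimension at least $m\ge g$ in $L'$. Choose $g$ vectors of $L'$ in turn, each outside the two proper subspaces spanned by the earlier choices and one of the intersections. They span $T$.
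\end{proof}

\begin{proposition}\label{prop:run}
Any $p$-pass schedule whose first global space lies in $\ZZ$ yields an in-place computation of $\mathcal U\psi$ in $p+2$ passes, with all tilings in $\ZZ$. Each of the first $p$ passes applies its window and at most $2g$ quarter turns. The last two apply at most $2g+2$ and $4n-2g+2$ quarter turns.
\end{proposition}
\begin{proof}
We maintain the following invariant. When the pass for $W_i$ begins, memory holds $F\psi'$, where $\psi'$ is the input after the earlier windows, and $E=F(G_i)\subseteq\ZZ$. Initially $F=I$. The pass uses the tiles of $E$ and applies the rotations of $W_i$ conjugated by $F$. Their axes lie in $E^\perp$.

The space $T=F(G_{i+1})$ is isotropic and orthogonal to $E$. Take a basis $u_1,\dots,u_d$ of $T$ modulo $T\cap E$. Since $d\le g=\dim(\ZZ/E)$, there are $v_1,\dots,v_d\in\ZZ$ independent modulo $E$. All products in Lemma~\ref{lem:steer}(a) vanish. Hence a product $Q$ of at most $2g$ turns acts within the tiles and maps $T$ into $\ZZ$. The pass applies $Q$ before storing each tile, and $F\gets QF$ restores the invariant.

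After the last window, the operator still to be applied is $D=CF^\dagger$. Put $E'=D^{-1}(E)$, take $T$ from Lemma~\ref{lem:bridge}, and steer $T$ into $\ZZ$ in the same pass as above. Replace $D$, $T$, and $E'$ by $DQ^\dagger$, $Q(T)$, and $Q(E')$. As $Q$ fixes $E$, the relations among them are unchanged.

The next pass uses the tiles of $T$. Let $e_1,\dots,e_g$ be a basis of $E$. Lemma~\ref{lem:steer}(a), with $T$ as the fixed subspace, maps each $D^{-1}(e_j)$ to $e_j$ with at most $2g$ turns in total. The remaining operator then conjugates the string of each $e_j$ to plus or minus itself. Since $T\cap E=0$, some Pauli string with label in $T^\perp$ anticommutes with exactly those that receive a minus sign. Applying it takes two turns. What remains commutes with all strings of $E$, so the final pass applies it on the tiles of $E$ by Lemma~\ref{lem:steer}(b).
\end{proof}

\subsection{Scaled Arithmetic Logic Unit}
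For $\tau=\tan(\theta/2)\in[-1,1]$, we have $R(P,\theta)=(I-i\tau P)/\sqrt{1+\tau^2}$. As in fast Givens rotations \cite{gentleman}, the scalar factor is postponed. Each stage computes
\begin{equation}
\phi'[a]=2^{-\eta}\bigl(\phi[a]+\tau\,i^{\kappa-1}(-1)^{z\cdot a}\phi[a\oplus x]\bigr) \label{eq:alu}
\end{equation}
on the stored array $\phi$, with $\eta\in\{0,1\}$. A power of $i$ only swaps or negates components. The rotation stage thus needs two real multipliers, and the quarter-turn stage, where $\tau=1$, needs none. The array has 64 real multipliers in total.

The compiler tracks the scale $\sigma\gets2^{-\eta}\sigma\sqrt{1+\tau^2}$, starting from 1. It sets $\eta=1$ exactly when $\sigma$ would otherwise reach $3/2$, which keeps $\sigma\in[3/4,3/2)$. A closing step divides by $\sigma$, using \eqref{eq:alu} with $x=z=0$, $\kappa=1$, $\eta=0$, and $\tau=1/\sigma-1$.

\subsection{Conflict-Free Processing Element Array}
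The low five bits of a local address select a bank, and the other bits select a row. A \emph{sweep} streams the buffered tile through both stages and writes it back.

\begin{lemma}\label{lem:sweep}
On one tile, $k$ rotations followed by $q$ quarter turns take $\max(k,q)$ sweeps. A sweep takes $2^{m-5}+\lambda$ cycles, where the pipeline latency $\lambda$ does not depend on the axes.
\end{lemma}
\begin{proof}
By \eqref{eq:move}, the turns can be moved earlier until they alternate with the rotations. The conjugated axes stay in $E^\perp$. Each sweep then needs at most one operation of each kind.

Choose a two-dimensional space of row indices that contains the row parts of the two $x$ masks. Stream its cosets one after another, one row per cycle. Each stage buffers two cosets and processes one while the next arrives. The partners $a\oplus x$ of a row form one row of the same coset, with the bank index XORed by the low five bits of $x$. Five levels of two-way multiplexers perform this permutation. Hence each stage emits one row per cycle, and each bank sees one read and one write per cycle. Different cosets are disjoint, so no value is overwritten before it is read. The pipeline is drained between sweeps.
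\end{proof}

\section{Verification and Evaluation}
\subsection{Verification}
Combining the four components gives the main result.

\begin{theorem}\label{thm:main}
Let $7\le m\le n\le2m$. Consider an $n$-qubit circuit with $t$ non-Clifford rotations and any number of Clifford gates. After polynomial-time compilation, FSEA computes $\mathcal U\psi$ in place, up to global phase and rounding, with $p$ passes and a total of $w$ sweeps per tile. If $n>m$, then
\begin{align}
p&=2\lceil t/K\rceil+3,\\
w&\le\max(K,2n)\lceil t/K\rceil+4n+2g+5 .
\end{align}
If $n=m$, then $p=1$ and $w\le\max(t,4n+2)+1$. In both cases, the number of cycles is at most
\begin{equation}
w\,2^{g}\,(2^{m-5}+\lambda)+2pN/\beta. \label{eq:cycles}
\end{equation}
\end{theorem}
\begin{proof}
For $n>m$, apply Proposition~\ref{prop:run} to the output of Algorithm~\ref{alg:pair}. By Lemma~\ref{lem:sweep}, each pair of windows takes at most $\max(2m-g+1,2g)+2m=\max(K,2n)$ sweeps. The first pass, the last two passes, and the closing step add $2g+(2g+2)+(4n-2g+2)+1$. For $n=m$, Lemma~\ref{lem:steer}(b) with $E=0$ writes $C$ as at most $4n+2$ turns. Every pass moves $2N$ amplitudes, which gives \eqref{eq:cycles} without overlapping transfer and computation. All choices in the proofs are made by Gaussian elimination in dimension $O(n)$.
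\end{proof}

For accuracy, we use QEA's format of two integer bits and $f=30$ fractional bits. Each coefficient $\tau$ and each result of \eqref{eq:alu} is rounded once to nearest. The compiler computes $\sigma$ from the rounded coefficients.

\begin{proposition}\label{prop:error}
Let the stored input be a unit vector, and let $J\le2w$ be the number of rotations, turns, and closing steps. If $\varepsilon=J\,2^{n/2-f}<1/3$, then no stored value overflows, the Euclidean error is at most $\varepsilon$, and the fidelity is at least $1-\varepsilon^2$.
\end{proposition}
\begin{proof}
Before its result is rounded, a stage acts on $\phi/\sigma$ as the unitary $e^{-iP\arctan\tau}$. This is within $2^{-f-1}$ of the intended one in operator norm. Rounding $2N$ real numbers adds at most $\frac43\sqrt{2N}\,2^{-f-1}$ to the error of $\phi/\sigma$. The closing step adds at most $2^{-f}+\sqrt{2N}\,2^{-f-1}$. For $N\ge128$, each step thus contributes less than $2^{-f}\sqrt N$, and unitaries do not enlarge earlier errors. By induction, $\|\phi\|<\frac32(1+\varepsilon)<2$ throughout. Finally, a vector within $\varepsilon$ of a unit vector makes an angle of at most $\arcsin\varepsilon$ with it.
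\end{proof}

\subsection{Benchmarking setting}
We use two metrics. The first is the \emph{guaranteed rate}, the worst-case number of rotations per pass as $t\to\infty$. It does not depend on the device. On a cluster with one tile per node, it also measures the rotations per all-to-all exchange.

The second is NGS on the QFT circuit of \cite{qea,hpqea}. Its reported size, $721=17+5\cdot136+3\cdot8$, corresponds to three $R_z$ and two $CX$ gates per controlled phase, so $t\le408$. At 30 qubits, the same construction has 2250 gates and $t\le1305$. We use no other property of the QFT. To convert cycles to time, we \emph{assume} QEA's 250\,MHz clock, a fully used 256-bit bus ($\beta=4$), and $\lambda\le64$.

\subsection{Comparison with CPU and GPU schedulers}
Qubit remapping \cite{haner,doi,atlas} has a guaranteed rate of at most $m$, even with optimal staging. To see this, apply a generic $R_y$ to qubit $j$ and then a $CX$ from $j$ to $j+1$, with $j$ running cyclically. Consecutive gates share a qubit, so their order is fixed. Any $m+1$ consecutive rotations would need $m+1$ local qubits.

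Another natural baseline removes the Clifford gates by \eqref{eq:normal} and then uses arbitrary parity tiles in a fixed basis. A window fits exactly when its $x$ masks span at most $m$ dimensions. Any $m$ axes fit, and no $m+1$ consecutive axes of the cyclic list $X_jZ_{j+1}$ do. This rate is therefore exactly $m$.

FSEA guarantees $K/2$, which is between $1.5m$ and $2m$. The next theorem shows that little more is possible. It uses lists in which neighboring axes anticommute, so reordering commuting rotations does not help. Every such list arises from a circuit, by conjugating $R_z$ gates with Clifford gates.

\begin{theorem}\label{thm:lower}
Let $1\le g\le m$. Suppose that every list of $t$ nonzero axes with anticommuting neighbors has a $p$-pass schedule. Then $\rho=t/p$ satisfies
\begin{equation}
\rho\le\frac K2+\frac{\log_2\bigl(22(\rho+1)\bigr)}{g}+\frac gp. \label{eq:lower}
\end{equation}
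Hence the best guaranteed rate is $K/2+O((\log n)/g)$.
\end{theorem}
\begin{proof}
We first count sequences of global spaces. Let $\gamma=\prod_{j\ge1}(1-2^{-j})^{-1}<3.5$. The number of isotropic $d$-spaces in a nondegenerate space of dimension $2k$ is
\[
\prod_{j=0}^{d-1}\frac{2^{2k-2j}-1}{2^{j+1}-1}<\gamma\,2^{2kd-(3d^2-d)/2}.
\]
With $k=n$ and $d=g$, this gives fewer than $\gamma\,2^{gK/2+g^2}$ choices for the first global space.

Now fix $G$ and count its successors $G'\subseteq G^\perp$ with $\dim(G\cap G')=g-d$. There are at most $\gamma\,2^{d(g-d)}$ choices of the intersection, and only one if $d=g$. The image of $G'$ is an isotropic $d$-space of $G^\perp/G$, which is nondegenerate of dimension $2m$. Given the intersection and the image, there are $2^{d^2}$ lifts, indexed by linear maps from the image to $G/(G\cap G')$. The powers of two multiply to $2^{h(d)}$, where
\[
h(d)=(g+2m)d-(3d^2-d)/2 .
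\]
We have $h(g)=gK/2$ and $h(d)-h(d-1)=g+2m-3d+2\ge2$ for $d\le g$. Summing over $d$ gives fewer than $(\gamma+\gamma^2/3)2^{gK/2}<8\cdot2^{gK/2}$ successors. There are thus fewer than $2^{g^2}8^p2^{pgK/2}$ sequences. The window boundaries can be placed in at most $\binom{t+p}{p}\le(e(\rho+1))^p$ ways.

Next, draw the first axis uniformly among the nonzero labels. Draw each later axis uniformly among the $2^{2n-1}$ labels that anticommute with its predecessor. At most half of the $2^{2n-g}$ elements of any $G^\perp$ are such labels. Given the past, each axis, including the first, therefore lies in a prescribed $G^\perp$ with probability at most $2^{-g}$. A fixed choice of spaces and boundaries is valid with probability at most $2^{-gt}$.

Some choice is valid for every list, so the union bound gives
\[
1\le2^{g^2+pgK/2-gt}\bigl(8e(\rho+1)\bigr)^p .
\]
Taking logarithms and using $8e<22$ yields \eqref{eq:lower}. This inequality forces $\rho=O(n)$, so $g/p\to0$ as $t\to\infty$. Together with Algorithm~\ref{alg:pair}, this proves the last claim.
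\end{proof}

\begin{table}[t]
\centering
\caption{Guaranteed rotations per pass (larger is better).}\label{tab:rate}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$n$ & $m$ & Remapping & Fixed basis & \textbf{FSEA} & Limit \eqref{eq:lower}\\\hline
24 & 17 & $\le17$ & 17 & \textbf{31} & $<32.4$\\\hline
34 & 17 & $\le17$ & 17 & \textbf{26} & $<26.6$\\\hline
30 & 19 & $\le19$ & 19 & \textbf{33} & $<33.9$\\\hline
40 & 31 & $\le31$ & 31 & \textbf{58} & $<59.2$\\\hline
\end{tabular}
\end{table}

Table~\ref{tab:rate} evaluates the bounds for the buffers of QEA ($m=17$) and HPQEA ($m=19$), and for the 512-GPU partition of \cite{phase2}. These are worst-case rates. On a structured circuit such as the QFT, remapping can use far fewer passes than this guarantee, and Proposition~\ref{prop:run} lets FSEA run that schedule instead. Theorem~\ref{thm:lower} concerns the model of Section~\ref{sec:challenge}. It does not cover nonlinear tilings or resynthesis of the rotations.

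\subsection{Comparison with FPGA-based works}
\begin{table*}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{threeparttable}
\caption{Published QFT results of FPGA-based emulators and derived bounds for FSEA.}\label{tab:fpga}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
\textbf{Works} & \textbf{Evidence} & \textbf{Freq (MHz)} & \textbf{Any circuit} & \textbf{Multipliers}$^{\star}$ & \textbf{\#Qubits} & \textbf{Time (s)} & \textbf{\#Gates} & \textbf{NGS}$^{\dagger}$\\\hline
\cite{waid} & Measured & 299 & No & -- & 30 & $4.47$ & 465 & $8.95\times10^{-12}$\\\hline
\cite{pcq} & Measured & 233 & No & -- & 16 & $1.20\times10^{-3}$ & -- & --\\\hline
FQsun \cite{fqsun} & Measured & 125 & Yes & -- & 17 & $2.81$ & 721 & $2.97\times10^{-8}$\\\hline
QEA \cite{qea} & Measured & 250 & Yes & 64 & 17 & $3.29\times10^{-1}$ & 721 & $3.48\times10^{-9}$\\\hline
HPQEA \cite{hpqea} & Measured & 250 & Yes & 128 & 17 & $9.66\times10^{-2}$ & 721 & $1.02\times10^{-9}$\\\hline
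\textbf{FSEA}, $m=17$ & Derived & 250 (assumed) & Yes & 64 & 17 & $\le7.07\times10^{-3}$ & 721 & $\le7.48\times10^{-11}$\\\hline
\textbf{FSEA}, $m=19$ & Derived & 250 (assumed) & Yes & 64 & 30 & $\le2.91\times10^{2}$ & 2250 & $\le1.21\times10^{-10}$\\\hline
\end{tabular}
\begin{tablenotes}
\item[$\star$] Real multipliers, counting four per complex multiplier. Measured times are quoted from \cite{hpqea}.
\item[$\dagger$] Time divided by $\#\text{Gates}\times2^{\#\text{Qubits}}$; lower values are faster.
\end{tablenotes}
\end{threeparttable}
\end{table*}

Table~\ref{tab:fpga} applies Theorem~\ref{thm:main} to the QFT. At 17 qubits, $w\le409$, and \eqref{eq:cycles} gives at most $1{,}766{,}976$ cycles, including loading and storing the state. Under the stated assumptions, this is more than 46$\times$ faster than QEA with the same number of multipliers, and more than 13$\times$ faster than HPQEA with half as many. This on-chip gain comes from \eqref{eq:normal} and the datapath.

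Because a cycle count omits system overheads, we also compare count with count. Assume one amplitude per cycle from each of QEA's 8 and HPQEA's 16 special units, and use the $CX$ costs of $5\cdot2^{n-2}$ and $2^{n-1}+3$ cycles stated in \cite{hpqea}. The 425 single-qubit and 296 $CX$ gates then take $5.55\times10^7$ cycles (222\,ms) on QEA and $2.29\times10^7$ cycles (91.5\,ms) on HPQEA. The count for FSEA is smaller by more than 31$\times$ and 12$\times$.

At 30 qubits with $m=19$, the scheduler gives $p=43$ and $w\le1467$, for at most $7.26\times10^{10}$ cycles with bursts of 256 amplitudes. The NGS bound thus grows by only about 1.6$\times$ when the state leaves the chip. Proposition~\ref{prop:error} guarantees a fidelity above $1-3\times10^{-8}$ at 17 qubits ($J\le479$) and above $0.99$ at 30 qubits. Longer or larger circuits need a wider word for the same guarantee.

The fixed-application designs \cite{waid,pcq} remain faster on the QFT. FSEA also has a buffer port four times as wide as QEA's and two exchange networks. Its logic usage, power, and achievable clock can be established only by synthesis.

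\section{Conclusion}
This paper introduced FSEA, an emulator architecture built on paired pass scheduling, in-place frame steering, a scaled ALU, and a conflict-free PE array. For $m<n\le2m$, it executes $(5m-n+1)/2$ arbitrary rotations per pass, where remapping and fixed-basis tiling guarantee at most $m$. This rate is optimal among Clifford-frame schedules up to an additive $O(\log n/(n-m))$. Its cycle count on the standard QFT benchmark is more than an order of magnitude below those of QEA and HPQEA. Future work includes an FPGA implementation and the optimal rate for $n>2m$.

\begin{thebibliography}{99}
\bibitem{haner} T. H\"aner and D. S. Steiger, ``0.5 petabyte simulation of a 45-qubit quantum circuit,'' in \emph{Proc. SC}, 2017.
\bibitem{doi} J. Doi and H. Horii, ``Cache blocking technique to large scale quantum computing simulation on supercomputers,'' in \emph{Proc. IEEE QCE}, 2020.
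\bibitem{atlas} M. Xu, S. Cao, X. Miao, U. A. Acar, and Z. Jia, ``Atlas: Hierarchical partitioning for quantum circuit simulation on GPUs,'' in \emph{Proc. SC}, 2024, arXiv:2408.09055.
\bibitem{cfhs} C. Rieger \emph{et al.}, ``Hybrid method of efficient simulation of physics applications for a quantum computer,'' arXiv:2602.09020, 2026.
\bibitem{clifft} B. A. Chase and F. Labib, ``Clifft: Fast exact simulation of near-Clifford quantum circuits,'' arXiv:2604.27058, 2026.
\bibitem{phase2} M. Miller \emph{et al.}, ``phase2: Full-state vector simulation of quantum time evolution at scale,'' \emph{Commun. AI Comput.}, vol. 1, art. 5, 2026, arXiv:2504.17881.
\bibitem{waid} H. M. Waidyasooriya \emph{et al.}, ``A scalable emulator for quantum Fourier transform using multiple-FPGAs with high-bandwidth-memory,'' \emph{IEEE Access}, vol. 10, 2022.
\bibitem{pcq} S. Liang \emph{et al.}, ``PCQ: Parallel compact quantum circuit simulation,'' in \emph{Proc. IEEE FCCM}, 2024.
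\bibitem{fqsun} T. H. Vu \emph{et al.}, ``FQsun: A configurable wave function-based quantum emulator for power-efficient quantum simulations,'' arXiv preprint, 2024.
\bibitem{trefoil} K. Wei, H. Amano, R. Niwase, Y. Yamaguchi, and T. Miyoshi, ``Qu-Trefoil: Large-scale quantum circuit simulator working on FPGA with SATA storages,'' arXiv:2608.14285.
\bibitem{qea} V. D. Tran, T. H. Vu, V. T. D. Le, H. L. Pham, and Y. Nakashima, ``QEA: An accelerator for quantum circuit simulation with resources efficiency and flexibility,'' arXiv:2503.14951, 2025.
\bibitem{hpqea} V. D. Tran \emph{et al.}, ``HPQEA: A scalable and high-performance quantum emulator with high-bandwidth memory for diverse algorithms support,'' arXiv:2510.07110, 2025.
\bibitem{litinski} D. Litinski, ``A game of surface codes: Large-scale quantum computing with lattice surgery,'' \emph{Quantum}, vol. 3, art. 128, 2019.
\bibitem{ag} S. Aaronson and D. Gottesman, ``Improved simulation of stabilizer circuits,'' \emph{Phys. Rev. A}, vol. 70, art. 052328, 2004.
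\bibitem{cormen} T. H. Cormen, T. Sundquist, and L. F. Wisniewski, ``Asymptotically tight bounds for performing BMMC permutations on parallel disk systems,'' \emph{SIAM J. Comput.}, vol. 28, no. 1, 1998.
\bibitem{bgh} J. Buhler, R. Gupta, and J. Harris, ``Isotropic subspaces for skewforms and maximal abelian subgroups of $p$-groups,'' \emph{J. Algebra}, vol. 108, 1987.
\bibitem{koenig} R. Koenig and J. A. Smolin, ``How to efficiently select an arbitrary Clifford group element,'' \emph{J. Math. Phys.}, vol. 55, art. 122202, 2014.
\bibitem{gentleman} W. M. Gentleman, ``Least squares computations by Givens transformations without square roots,'' \emph{J. Inst. Math. Appl.}, vol. 12, 1973.
\end{thebibliography}

\end{document}
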